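\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mnthm}{Main Theorem}

\newcommand\h{{\mathfrak h}}
\renewcommand\k{{\mathfrak k}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\hh{{\hat{\h}}}
\newcommand\hk{{\hat{\k}}}
\newcommand\hm{{\hat{\m}}}
\newcommand\cF{{\mathcal F}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\med{\operatorname{med}}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}

\title{Medians and Ping Pong on \cat Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite dimensional, irreducible, non-Euclidean CAT(0) cube complex, and let $G$ be a group with no non-trivial finite normal subgroup whose action on $X$ is proper, is essential and fixes no point at infinity. Kar and Sageev proved that, given finitely many simultaneously inessential subgroups of $G$, some element of infinite order generates a free product with each of them. We give a short proof that uses no boundary, ultrafilters, convex hulls or projections. A single identity for medians of vertices takes their place. The proof also covers infinite families of subgroups.
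\end{abstract}

\maketitle

\parindent=0pt
\parskip=8pt

\section{Introduction}

To play ping pong with a subgroup $A$, one looks for a set that every non-trivial element of $A$ moves off itself. On a \cat cube complex the natural candidates are halfspaces. In this note we find such a halfspace by an elementary argument, and so obtain a simpler proof of the Main Theorem of Kar and Sageev \cite{KS}.

A group acts \emph{essentially} on a \cat cube complex $X$ if each of its orbits reaches arbitrarily deep into each halfspace. Subgroups $A_i$ are \emph{simultaneously inessential} if, for some vertex $v$, a single halfspace contains all the orbits $A_iv$. The complex is \emph{irreducible} if it is not a non-trivial product, and it is then \emph{non-Euclidean} if it is not quasi-isometric to a line.

\begin{mnthm}[Kar--Sageev]
Suppose that $G$ acts properly and essentially on a finite dimensional, irreducible, non-Euclidean \cat cube complex $X$, fixes no point at infinity, and has no non-trivial finite normal subgroup. If the subgroups $A_1,\ldots,A_n$ of $G$ are simultaneously inessential, then some $g\in G$ of infinite order satisfies $\langle g,A_i\rangle\cong\langle g\rangle*A_i$ for every $i$.
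\end{mnthm}

Results of this kind go back to Arzhantseva \cite{A}, for quasiconvex subgroups of hyperbolic groups. For suitable actions on hyperbolic spaces, Abbott and Dahmani \cite{AD} treat elliptic subgroups, and Hull, Minasyan and Osin \cite{HMO} treat convex cocompact ones. Even on a tree, an inessential subgroup need not be of either type. The only proof of the full statement known to us is the original one.

We keep the plan of that proof: find a halfspace that all but finitely many elements of $\bigcup_iA_i$ move off itself, shrink it to deal with the exceptions, and play ping pong. For the first step, Kar and Sageev build an $A_i$-invariant convex subcomplex and a projection onto it. For the second, they construct a compact boundary out of strongly separated ultrafilters, study its topology and its medians, and prove that $G$ acts on it topologically freely. Ma, Wang and Yang \cite{MWY} have since given another proof of topological freeness, using Myrberg limit points, for locally finite complexes under a cocompactness or geodesic completeness assumption.

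Here both steps come from one observation (Lemma \ref{Median}): the median of three vertices does not change when one of them moves within a halfspace strongly separated from the other two. The first step becomes a one-line computation with the vertices $a^{-1}v$, $v$ and $av$. For the second, we exhibit a \emph{finite} family of halfspaces such that every non-trivial element of $G$ moves some member off itself, and we translate this family to where it is needed.

Beyond the basic facts on hyperplanes and medians, we quote only two results of Caprace and Sageev \cite{CS}, on which the original proof also rests. Neither involves properness, finite normal subgroups or the $A_i$. No result of \cite{KS} is assumed. Since the first step needs nothing $A_i$-invariant, it handles any number of subgroups at once; see Theorem \ref{Main}.

\section{Preliminaries}

Throughout, $G$ and $X$ are as in the Main Theorem. Properness is used only through the finiteness of vertex stabilizers, and $X$ need not be locally finite.

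We regard a halfspace $\h$ as a set of vertices, with complement $\h^*$ and bounding hyperplane $\hh$. Two hyperplanes cross exactly when each side of one meets each side of the other. The combinatorial distance $d(x,y)$ between vertices is the number of hyperplanes separating them, and with this metric the vertex set is quasi-isometric to $X$. See \cite[Section 2]{CS} and \cite{R} for background.

A hyperplane \emph{cuts} a set of vertices if the set meets both of its sides. Distinct vertices are separated by a hyperplane, so a set that is cut by only $N<\infty$ hyperplanes has at most $2^N$ elements.

\subsection{Skewering and strongly separated hyperplanes}

Following Behrstock and Charney \cite{BC}, two disjoint hyperplanes are \emph{strongly separated} if no hyperplane crosses both. The two results we quote are these.

\begin{theorem}[Caprace--Sageev]\label{CSthm}
Let a group $G$ act essentially, with no fixed point at infinity, on an unbounded finite dimensional \cat cube complex $X$.
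\begin{enumerate}
\item For any halfspaces $\k\subset\h$ there is $g\in G$ with $g\h\subsetneq\k$.
\item If $X$ is irreducible, then for every halfspace $\h$ there are halfspaces $\h_1\subset\h\subset\h_2$ with $\hh_1$ and $\hh_2$ strongly separated.
\end{enumerate}
\end{theorem}

Part (1) is the Double Skewering Lemma of \cite[Section 1.2]{CS}. Part (2) is contained in \cite[Proposition 5.1]{CS}, whose hypotheses concern $\Aut(X)$ and follow from those on $G$.

We write $\k\ll\h$ if $\k\subsetneq\h$ and no hyperplane cuts both $\k$ and $\h^*$. This holds whenever $\k\subset\h$ have strongly separated hyperplanes, because a hyperplane cutting both $\k$ and $\h^*$ crosses both $\hk$ and $\hh$. The relation is $G$-invariant, and it persists if $\k$ is shrunk or $\h$ is enlarged.

\begin{lemma}\label{Inside}
Let $\h$ be a halfspace.
\begin{enumerate}
\item There is a halfspace $\k\ll\h$.
\item For every finite family $\cF$ of halfspaces, there is $g\in G$ such that each member of $g\cF$ is contained in $\h$ or contains $\h^*$.
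\end{enumerate}
\end{lemma}

\begin{proof}
(1) Theorem \ref{CSthm} gives $\h_1\subset\h\subset\h_2$ with $\h_1\ll\h_2$, and then $f\in G$ with $f\h_2\subset\h_1$. Thus $f\h_1\ll f\h_2\subset\h$.

(2) Take $\k\ll\h$, and a finite set $E$ of vertices that is cut by $\hm$ for every $\m\in\cF$. By essentiality, some $g\in G$ carries a point of $E$ so deep into $\k$ that $gE\subset\k$. For $\m\in\cF$, the hyperplane $g\hm$ cuts $\k$, so it does not cut $\h^*$. Hence $\h^*\subset g\m^*$ or $\h^*\subset g\m$.
\end{proof}

\subsection{Facing triples}

The non-Euclidean hypothesis enters only through the following known fact (compare \cite[Theorem E]{CS}). We include a direct proof.

\begin{lemma}[Facing Triple]\label{Triple}
There are three pairwise disjoint halfspaces in $X$.
\end{lemma}

\begin{proof}
Choose $\k\ll\h$ and $t\in G$ with $t\h\subset\k$. Put $\h_j=t^j\h$, so that $\h_{j+1}\ll\h_j$ for all $j\in\mathbb Z$. Let $D=\h_1\setminus\h_2$ and fix $x\in D$. Any vertex is separated from $x$ by only finitely many of the $\hh_j$, so the sets $t^jD=\h_{j+1}\setminus\h_{j+2}$ cover the vertex set. Also $d(x,t^jx)\geq|j|$. If $D$ were finite, $j\mapsto t^jx$ would therefore be a quasi-isometry from $\mathbb Z$ to $X$.

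So $D$ is infinite, and infinitely many hyperplanes cut it. None of them cuts $\h_0^*$ or $\h_3$, since $D=\h_1\cap\h_2^*$ with $\h_1\ll\h_0$ and $\h_3\ll\h_2$. Only finitely many separate $\h_0^*$ from $\h_3$. Hence one of them has $\h_0^*$ and $\h_3$ on the same side. Its other side, $\h_0^*$ and $\h_3$ are pairwise disjoint.
\end{proof}

\subsection{Medians}

The \emph{median} $\med(x,y,z)$ of three vertices is the unique vertex that lies in every halfspace containing at least two of $x,y,z$. It is symmetric in its arguments and $G$-equivariant. The next lemma is a form of the familiar fact that strongly separated halfspaces see one another through a single point; compare the bridges of \cite{BC,CFI}.

\begin{lemma}[Median Lemma]\label{Median}
Suppose that $\k\ll\h$. If $u,v\in\h^*$ and $y,z\in\k$, then $\med(u,v,y)=\med(u,v,z)$.
\end{lemma}

\begin{proof}
A hyperplane separating the two medians would separate $u$ from $v$ and $y$ from $z$. It would thus cut both $\h^*$ and $\k$.
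\end{proof}

\section{Irreducible complexes}

We prove the Main Theorem in the following form.

\begin{theorem}[Main Theorem]\label{Main}
For every halfspace $\h$ and vertex $v\in\h$, there is $g\in G$ of infinite order such that the natural map $\langle g\rangle*A\to\langle g,A\rangle$ is an isomorphism for every subgroup $A\leq G$ with $Av\subset\h$.
\end{theorem}

Say that $a\in G$ \emph{displaces} a halfspace $\k$ if $a\k\subset\k^*$. In that case $a$ also displaces $a\k$ and every halfspace contained in $\k$.

The first lemma takes over the role of topological freeness. The idea of producing a fixed vertex as a median comes from \cite{KS}, where it is applied to boundary points.

\begin{lemma}\label{One}
Let $a\in G$ be non-trivial. Every halfspace $\h$ contains a halfspace displaced by $a$.
\end{lemma}

\begin{proof}
Take pairwise disjoint halfspaces $\h_1,\h_2,\h_3$, and halfspaces $\m_i\ll\h_i$. By the Median Lemma, applied to one coordinate at a time, $\med$ takes a single value $c$ on $\m_1\times\m_2\times\m_3$. If $b\in G$ displaces none of the $\m_i$, then there are $x_i\in\m_i$ with $bx_i\in\m_i$, and so
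\[
bc=b\med(x_1,x_2,x_3)=\med(bx_1,bx_2,bx_3)=c.
\]
Conjugating by $f\in G$, we see that an element which moves $fc$ displaces one of the $f\m_i$.

The subgroup $\bigcap_{f\in G}\Stab(fc)$ is finite and normal, hence trivial. As $\Stab(c)$ is finite, the intersection over some finite subset $F\subset G$ is already trivial. So every non-trivial element of $G$ displaces a member of the finite family
\[
\cF=\{f\m_i \mid f\in F,\ i=1,2,3\}.
\]

Choose $g$ for $\cF$ and $\h$ as in Lemma \ref{Inside}(2). Since $g^{-1}ag$ displaces a member of $\cF$, the element $a$ displaces some $\m\in g\cF$. If $\m\subset\h$, we are done. Otherwise $\h^*\subset\m$, and then $a\m\subset\m^*\subset\h$ is the halfspace we want.
\end{proof}

We can now find the halfspace on which to play ping pong. The following strengthens the key proposition of \cite[Section 3]{KS}.

\begin{proposition}\label{All}
Let $\h$ be a halfspace and let $v\in\h$. There is a halfspace $\k$ that is displaced by every element of
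\[
P=\{a\in G\setminus\{1\} \mid av\in\h \text{ and } a^{-1}v\in\h\}.
\]
\end{proposition}

\begin{proof}
Choose $\k_0\ll\h^*$ and $z\in\k_0$. The set $I=\{\med(u,v,z)\mid u\text{ a vertex}\}$ is finite, because every hyperplane that cuts it separates $v$ from $z$.

Suppose that $a\in P$ does not displace $\k_0$, and pick $y\in\k_0$ with $ay\in\k_0$. Since $a^{-1}v,v,av\in\h$, the Median Lemma gives
\[
a\med(a^{-1}v,v,z)=a\med(a^{-1}v,v,y)=\med(v,av,ay)=\med(v,av,z).
\]
So $a$ sends a vertex of $I$ to a vertex of $I$. As vertex stabilizers are finite, there are only finitely many such elements $a$, say $a_1,\ldots,a_r$.

By Lemma \ref{One} there are halfspaces $\k_0\supset\k_1\supset\dots\supset\k_r$ such that $a_j$ displaces $\k_j$. Take $\k=\k_r$.
\end{proof}

The remaining step is the classical ping pong argument, with $g$ chosen as in \cite{KS}.

\begin{proof}[Proof of Theorem \ref{Main}]
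Let $\k$ be given by Proposition \ref{All}. Apply Lemma \ref{Inside}(2) to $\k$ and a family of three pairwise disjoint halfspaces. At most one of the three translates contains $\k^*$, so $\k$ contains two disjoint halfspaces $\m$ and $\n$. As $\n\subset\m^*$, Theorem \ref{CSthm}(1) gives $g\in G$ with
\[
g\m^*\subset\n\subset\m^*,\qquad\text{and hence}\qquad g^{-1}\n^*\subset\m\subset\n^*.
\]
Thus $g^j\m^*\subset\n$ and $g^{-j}\n^*\subset\m$ for all $j\geq1$. Since $\k^*\subset\m^*\cap\n^*$, we obtain
\[
g^j\k^*\subset\k\qquad\text{for all } j\neq0.
\]
In particular, $g$ has infinite order.

Now let $A$ be a subgroup with $Av\subset\h$. Then $A\setminus\{1\}\subset P$, so
\[
a\k\subset\k^*\qquad\text{for all } a\in A\setminus\{1\}.
\]
Every non-trivial element of $\langle g\rangle*A$ is conjugate, by a large power of $g$, to a word $g^{j_0}a_1g^{j_1}\cdots a_sg^{j_s}$ with $s\geq0$, all $j_i\neq0$ and all $a_i\in A\setminus\{1\}$. By the last two displays, this word maps $\k^*$ into $\k$, so it is non-trivial in $G$. The natural surjection $\langle g\rangle*A\to\langle g,A\rangle$ is therefore injective.
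\end{proof}

\end{document}
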